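# Oversampled one-bit quantization attains the entropy bound on an almost uniform clock

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximate a bounded bandlimited signal by low-pass filtering $\lambda$ pulses of height $\pm1$ per Nyquist interval. The best known error is $2^{-0.102\lambda}$. Counting rules out any exponent above the binary entropy of $(1+\mu)/2$, where $\mu$ is the signal amplitude. We prove that this bound is attained, for every $\mu$, once an arbitrarily small fraction of the pulse times is moved by exponentially small amounts that do not depend on the signal. The proof gives the optimal exponent for every equally spaced alphabet. For the exactly uniform clock we raise $0.102$ to $0.296$.

## 1. Problem and results

Boufounos [B] showed that memoryless one-bit measurements can have exponentially small error, and tied their number to Kolmogorov entropy. His guarantee needs more than twice the entropy in bits, and his decoder is a nonlinear search. Can coarse oversampling reach the entropy limit itself, even when the decoder is only a low-pass filter? We study this question in the standard model, where the bits may be chosen jointly.

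Fix $0<\mu<1$. Let $\mathcal B_\mu$ consist of the real functions with spectrum in $[-\pi,\pi]$ and $\|f\|_\infty\le\mu$. Let $\mathcal A$ be a finite equally spaced alphabet with endpoints $\pm1$. Fix a real Schwartz kernel $\varphi$ with $\hat\varphi=1$ on $[-\pi,\pi]$ and $\hat\varphi=0$ outside $[-\Omega,\Omega]$. Here $\Omega>\pi$ may be arbitrarily close to $\pi$.

A *clock* is a sequence $t_j=j+\xi_j$ with $|\xi_j|\le1/4$. Its worst-case error is
$$E(\lambda,\xi)=\sup_{f\in\mathcal B_\mu}\ \inf_{q\in\mathcal A^{\mathbb Z}}\Big\|f-\frac1\lambda\sum_jq_j\,\varphi(\cdot-t_j/\lambda)\Big\|_\infty .$$
Logarithms are natural. Let $H(\mu)$ be the largest entropy of a distribution on $\mathcal A$ with mean $\mu$. For $\mathcal A=\{\pm1\}$ it is the binary entropy of $(1+\mu)/2$, which tends to $\log2$ as $\mu\to0$.

**Known results** concern the uniform clock $\xi=0$. For one bit:

- Daubechies and DeVore [DD] proved superpolynomial decay.
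- Güntürk [G] obtained $2^{-0.076\lambda}$.
- Deift, Güntürk and Krahmer [DGK] obtained $2^{-0.102\lambda}$ for amplitudes up to about $0.058$. They noted that it is unknown whether the entropy limit $2^{-\lambda}$ is tight. To my knowledge their exponent is still the record; see [CGKSY, JKL].
- Krahmer and Ward [KW] showed that the decay cannot be faster than $e^{-H(\mu)\lambda}$.

Near-optimal rates are available if one recodes the bits [DS] or gives them exponentially unequal weights, as with the beta duals surveyed in [CGKSY].

**Theorem 1.**

(a) *Let $0<R<(\pi/\Omega)H(\mu)$ and $\gamma>0$. There is $b>0$ such that, for all large $\lambda$, there are $n=O(\lambda^2)$ and an $n$-periodic set $J\subset\mathbb Z$ of density at most $\gamma$ with the following property. Take any $\varrho\in[e^{-b\lambda},1/4]$. Let $\xi$ be $n$-periodic, zero off $J$, and independent uniform in $[-\varrho,\varrho]$ on one period of $J$. Then, with probability at least $1-e^{-b\lambda^2}$,*
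$$E(\lambda,\xi)\le e^{-R\lambda}.$$

(b) *For all clocks, $E(\lambda,\xi)\ge e^{-(H(\mu)+o(1))\lambda}$.*

Thus $H(\mu)$ is the exact optimal exponent over kernels and clocks. In particular, one bit gives error $2^{-(1-\varepsilon)\lambda}$ at small amplitude, for all signals and all times. Part (b) adapts the argument of [KW]. Part (a) is the main result.

**Theorem 2.** *Let $\mathcal A=\{\pm1\}$, and let $\sigma$ be a positive integer with $\cosh(\pi/\sqrt\sigma)<2-\mu$. For every $R<\frac\pi\Omega\cdot\frac{\pi^2}{8\sigma}$ and large $\lambda$, a greedy $\Sigma\Delta$ modulator gives $E(\lambda,0)\le e^{-R\lambda}$.*

With $\sigma=6$, $\mu\le0.058$ and $\Omega$ near $\pi$, the error is at most $2^{-0.296\lambda}$, in exactly the setting of [DGK].

**What is not proved.** The encoder in Theorem 1 is not claimed to be causal or efficient, and I cannot take $J=\emptyset$. On the uniform clock, Theorem 1 gives the optimal exponent only if the decoder adds a correction of size $O(e^{-b\lambda})$ depending on a $\gamma$-fraction of the symbols.

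**Method.** Section 3 shows that the uniform grid loses no entropy to arithmetic coincidences. It uses the Kaimanovich–Vershik inequality [KV] in the manner of Hochman [H]. Section 4 turns entropy into covering. It combines full entropy with Fourier decay, as Shmerkin [S] did for Bernoulli convolutions, and removes the last holes by random translations, in the spirit of Moreira and Yoccoz [MY].

## 2. Tools

For $c>0$ put
$$S(z)=\exp\Big(-c\,\frac{1+z}{1-z}\Big).$$
We identify sequences with power series and write $|x|_N^2=x^TNx$.

**Lemma 3.** *If $0<R<\pi c/\Omega$, there are real polynomials $h_\lambda$ of degree at most $L_0\lambda^2$ with*
$$\sup_\omega|h_\lambda(e^{i\omega})|\le1+o(1),\qquad \sup_{|\omega|\le\Omega/\lambda}|h_\lambda(e^{i\omega})|=o(e^{-R\lambda}).$$
*Moreover $h_\lambda\to S$ coefficientwise, and $(1-z)^2h_\lambda\to(1-z)^2S$ in $\ell^1$.*

*Proof.* Choose $\Omega'>\Omega$ and $R'$ with $R<R'<\pi c/\Omega'$. For $N=\lceil K\lambda\rceil$ put
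$$\Phi(z)=c+2c\sum_{k=1}^N\Big(1-\frac kN\Big)\frac{\sin(\Omega'k/\lambda)}{\Omega'k/\lambda}z^k .$$
On the unit circle, $\operatorname{Re}\Phi$ is a Fejér mean of $(\pi c\lambda/\Omega')1_{|\omega|\le\Omega'/\lambda}$. It is nonnegative, and for a large constant $K$ it exceeds $R'\lambda$ on $|\omega|\le\Omega/\lambda$.

Since $\Phi=O(\lambda)$ on $|z|\le1+1/N$, the $j$th coefficient of $e^{-\Phi}$ has modulus at most $e^{O(\lambda)-j/(2N)}$. Truncating at degree $L_0\lambda^2$ therefore costs $o(e^{-R\lambda})$ in $\ell^1$. Let $h_\lambda$ be this truncation.

Coefficientwise convergence is clear. Taking second differences shows $\|(1-z)^2\Phi'\|_{\ell^1}=O(1)$. So $(1-z)^2e^{-\Phi}$ has uniformly bounded derivative on the circle. By Parseval and Cauchy–Schwarz its $\ell^1$ tails are uniformly small. ∎

Put $\varphi_\lambda=\lambda^{-1}\varphi(\cdot/\lambda)$.

**Lemma 4.** *Let $n\ge1$. For $k\in\mathbb Z$, let $e_k$ be a signed measure of total variation at most $\lambda^C$, supported within $\lambda^C$ of $kn$, with $\|\hat e_k\|_{L^2[-\Omega/\lambda,\Omega/\lambda]}\le\lambda^Ce^{-R\lambda}$. Then $\|\varphi_\lambda*\sum e_k\|_\infty\le e^{-R\lambda+o(\lambda)}$.*

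*Proof.* At a point $t$, bound the terms with $|kn-t|\le e^{\varepsilon\lambda}$ by Fourier inversion, and the rest by Schwartz decay. Let $\varepsilon\to0$. ∎

An *$m$-curve* is an entire Hilbert-space-valued function $v$, real on $\mathbb R$, with $|v(z)|\le e^{C\sqrt m}$ for $|z|\le10m$. For finite $U\subset\mathbb Z$ write
$$v[x]=\sum_jx_jv(j),\qquad g_\theta(t)=\langle\theta,v(t)\rangle,$$
$$G_U=\mathrm{Id}+\sum_{j\in U}v(j)v(j)^T,\qquad \operatorname{vol}(U)=\tfrac12\log\det G_U .$$

**Lemma 5.** *Let $v$ be an $m$-curve, $r\ge1$, and $I\subset[0,m]$ an interval of length at most $2m/r$.*

(a) *On $I$, $v$ is within $e^{-\sqrt m}$ of a polynomial of degree $d\le1+C\sqrt m/\log(4r)$.*

(b) *Given $\kappa,\varepsilon>0$, let $r$ and then $m$ be large. Every $\frac12$-separated set $P\subset I$ with $|P|\ge\kappa m/r$ satisfies*
$$\sup_I|g_\theta|\le e^{\varepsilon\sqrt m}\big(\max_P|g_\theta|+|\theta|\big).$$

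*Proof.* Part (a) is Taylor's theorem with Cauchy's estimates. For (b), choose $d+1$ points of $P$ with gaps at least $\kappa m/(8rd)$. Lagrange interpolation at these points has norm on $I$ at most $(16d/\kappa)^d2^d/d!\le(32e/\kappa)^d$. Apply (a). ∎

We also use the following fact. If at most $m$ vectors $w_j$ have norm at most $e^x$, $x\geq0$, and lie within $e^{-\sqrt m}$ of a $D$-dimensional subspace, then
$$\tfrac12\log\det\Big(\mathrm{Id}+\sum w_jw_j^T\Big)\le D(x+\log 2m)+1. \tag{1}$$
Indeed, the determinant is at most the product of those of its compressions to the subspace and its complement.

## 3. The uniform grid loses no entropy

Let $T_m$ be the $m\times m$ lower triangular Toeplitz matrix of $S$, and define $M_m$ by $|x|_{M_m}=|T_m^{-1}x|$. Then $\det M_m=e^{2cm}$. Comparing coefficients in
$$\frac{S(x)^{-1}S(y)^{-1}-1}{1-xy}=2\int_0^c\frac{e^{s\frac{1+x}{1-x}}}{1-x}\,\frac{e^{s\frac{1+y}{1-y}}}{1-y}\,ds$$
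shows that $M_m-\mathrm{Id}$ is the Gram matrix of $v(0),\dots,v(m-1)$, where
$$v(t)=\sqrt2\,e^s\sum_{k\ge0}\binom{m-1-t}{k}\frac{(2s)^k}{k!}\ \in L^2([0,c],ds).$$
This is an $m$-curve, since $|\binom zk|\le2^k(|z|^k+k^k)/k!$.

For $x$ supported on $[a,b)$, minimizing $|x+y|_{M_m}^2$ over $y$ supported on $[b,m)$ gives $|x|_{M_{b-a}}^2$, by triangularity. It also gives $|x|^2+|G_{[b,m)}^{-1/2}v[x]|^2$. Hence
$$\big(G_{[b,m)}^{-1/2}v(j)\big)_{a\le j<b}\quad\text{has Gram matrix }M_{b-a}-\mathrm{Id}. \tag{2}$$

Write $\mathsf H,\mathsf h,\mathsf I$ for entropy, differential entropy and mutual information. All $Z$'s denote independent standard Gaussians in the span of the vectors involved.

**Theorem 6.** *Let $X_j\in\mathcal A$ be i.i.d. with entropy $H>c$. Put $F_m=\mathsf I(X;v[X]+Z)$. Then $F_m/m\to c$.*

*Proof.* The Gaussian bound gives $F_m\le cm$.

**Step 1: conditioned blocks can be added almost for free.** For $I=[a,b)$ put
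$$Y_a=v[X_{[a,m)}]+Z,\qquad Q_I=G_{[b,m)}^{-1/2}v[X_I]+Z',\qquad \epsilon_I=\mathsf I(X_I;Y_a\mid Q_I).$$
By (2) and Lemma 5(a), the signal $G_{[b,m)}^{-1/2}v[X_I]$ lies within distance $1$ of a subspace of dimension $O(\sqrt{|I|})$. Also $\operatorname{Cov}Y_b\preceq G_{[b,m)}$. Projecting $G_{[b,m)}^{-1/2}(Y_a-\mathbb EY_b)$ to that subspace thus estimates the signal with mean square error $O(\sqrt{|I|})$. The Gaussian bound gives $\mathsf I(X_I;Q_I\mid Y_a)=O(\sqrt{|I|})$.

We have $\mathsf I(X_I;Y_a)=F_{m-a}-F_{m-b}$ and $\mathsf I(X_I;Q_I)=F_{b-a}$. By the chain rule,
$$0\le\epsilon_I\le F_{m-a}-F_{m-b}-F_{b-a}+C\sqrt{b-a}.$$
This approximate superadditivity shows that $F_m/m$ has a limit $c_*$. The same inequality then gives $\max_I\epsilon_I=o(m)$.

Take a bounded number of independent pairs $(X_I,Q_I)$, for possibly different and independently random intervals $I$, all independent of $Y_0$. Let $W$ be the sum of their vectors $X_I$. Let $\mathcal Q$ record the intervals and the $Q_I$.

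For independent vectors, the Kaimanovich–Vershik inequality states
$$\mathsf h(U+V+V')-\mathsf h(V+V')\le\mathsf h(U+V)-\mathsf h(V).$$
It is an instance of data processing. Since $Y_b$ is an independent summand of $Y_0$, each added block raises the entropy, conditionally on $\mathcal Q$, by at most $\mathsf h(Y_b+v[X_I]\mid Q_I)-\mathsf h(Y_b)=\epsilon_I$. Therefore
$$\mathsf h(v[W]+Z\mid\mathcal Q)-\mathsf h(Z)\le\mathsf h(v[W]+Y_0\mid\mathcal Q)-\mathsf h(Z)\le c_*m+o(m). \tag{3}$$
We construct $W$ for which the left side is nearly $cm$.

**Step 2: a sparse support carrying the volume.** Fix small $\alpha>0$. Split $[0,m)$ into $r$ nearly equal intervals. Let $U$ consist of the first $\ell=\lfloor\alpha m/r\rfloor$ integers of each.

For large $r$, Lemma 5(b) gives $|G_U^{-1/2}v(j)|\le2e^{\varepsilon\sqrt m}$ for all $j\in[0,m)$, with $\varepsilon$ as small as desired. By (1) and Lemma 5(a), we can fix $r$ so that $\operatorname{vol}(U)\ge(c-\alpha)m$.

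Write $\operatorname{vol}(U)=\sum_{j\in U}c_j$, where
$$e^{2c_j}=1+v(j)^TG_{U\cap(j,m)}^{-1}v(j).$$
By (1) and Lemma 5(a), the last $\zeta\ell$ sites of the $r$ components contribute at most $Crm/\log(1/\zeta)+o(m)$. Fix $\zeta$ so that this is below $\alpha m$.

At every other site, $c_j$ is bounded independently of $m$. To see this, suppose $\theta^TG_{U\cap(j,m)}\theta\le1$. Then $g_\theta$ is within $e^{-\sqrt m}$ of a polynomial of degree $d=O(\sqrt m)$ that is bounded by $2$ at the next $N=\lfloor\zeta\ell\rfloor$ integers. The Coppersmith–Rivlin inequality [CR] bounds such a polynomial by $Ce^{Cd^2/N}=O(1)$ on their convex hull. Chebyshev's extremal inequality extends the bound to $j$ at a cost $e^{O(d/\sqrt N)}=O(1)$.

So there is an integer $k$, independent of $m$, with
$$\sum_{j\in U}\min(c_j,\tfrac12\log k)\ge(c-2\alpha)m. \tag{4}$$

**Step 3: filling the volume.** For each component $[a,a+\ell)$ of $U$, take $k$ independent pairs $(X_{[a,b)},Q_{[a,b)})$, each with $b$ uniform in $\{a+1,\dots,a+\ell\}$. Together they define $W$ and $\mathcal Q$. Let $\mathcal F_j$ record $\mathcal Q$ and all symbols of all copies at sites before $j$.

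Let $j$ lie in this component, and put $t=a+\ell-j$. By (2), one copy's contribution to $W_j$ has conditional entropy, given $\mathcal F_j$, equal to
$$\frac1\ell\sum_{s=1}^t\big(H-(F_s-F_{s-1})\big)\ge(H-c)\frac t\ell .$$
Let $1-\varsigma_i$ be the largest conditional atom of the $i$th copy's contribution. An $\mathcal A$-valued variable with largest atom $1-\varsigma$ has entropy $O(\sqrt\varsigma)$. Hence $\mathbb E\varsigma_i\ge C^{-1}(t/\ell)^2$.

The copies are conditionally independent. By the Kolmogorov–Rogozin inequality, the largest conditional atom of $W_j$ is at most $C(1+\Sigma)^{-1/2}$, where $\Sigma=\sum\varsigma_i$. Independence of the $\varsigma_i$ gives
$$\mathbb E\Sigma\cdot\mathbb E\frac1{1+\Sigma}\le\sum_i\mathbb E\frac{\varsigma_i}{1+\Sigma-\varsigma_i}\le1 .$$
By Jensen's inequality $\mathbb E\log(1+\Sigma)\ge\log\mathbb E\Sigma$. Thus
$$\mathsf H(W_j\mid\mathcal F_j)\ge\tfrac12\log k-\log(\ell/t)-C. \tag{5}$$

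Given only the random intervals, the coordinates of $W$ are independent with variances at most $k$. Subtract the earlier coordinates from $Y=v[W]+Z$. What remains is $W_jv(j)$ plus independent noise of covariance at most $kG_{U\cap(j,m)}$. Linear estimation recovers $W_j$ with mean square error at most $ke^{-2c_j}$. As $W_j$ lies in a fixed lattice,
$$\mathsf H(W_j\mid Y,\mathcal F_j)\le\tfrac12\log(1+ke^{-2c_j})+C. \tag{6}$$

The constants in (5) and (6) depend only on $\mathcal A$ and $H-c$. By the chain rule, the left side of (3) is at least $\sum_j\mathsf I(W_j;Y\mid\mathcal F_j)$. Using (4)–(6), $|U|\le\alpha m$ and $\sum_{t\le\ell}\log(\ell/t)\le\ell$, this sum is at least $(c-C\alpha)m$. Let $\alpha\to0$. ∎

**Corollary 7.** *Let $c<H(\mu_1)$, $0<\mu_1<1$ and $\varepsilon>0$. For large $\ell$ there is $\mathcal C\subset\mathcal A^\ell$ with $|\mathcal C|\ge e^{(c-\varepsilon)\ell}$ whose words have a common sum at least $\mu_1\ell$. Distinct words are more than $\ell$ apart in $|\cdot|_{M_\ell}$, and so are their reversals.*

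*Proof.* Take $X_j$ with mean above $\mu_1$ and entropy above $c$. Put $p(x)=\Pr(|v[X-x]|\le\ell)$.

Replacing $Z$ by $\ell Z$ loses $O(\sqrt\ell\log\ell)$ information, because $v[X]$ is within $1$ of a subspace of dimension $O(\sqrt\ell)$. Convexity of relative entropy gives $\mathsf I(X;v[X]+\ell Z)\le\frac12-\mathbb E\log p(X)$. Hence $-\mathbb E\log p(X)\ge c\ell-o(\ell)$.

Next take a maximal $\ell/2$-separated subset of $\mathcal A^\ell$ for the seminorm $|v[\cdot]|$. Its size bounds $\mathbb E[1/p(X)]$. The $M_\ell$-balls of radius $\ell/4$ about its points are disjoint and lie in the Euclidean ball of radius $\ell/4+\sqrt\ell$. Comparing volumes gives $\mathbb E[1/p(X)]\le e^{c\ell+4\sqrt\ell}$.

The two estimates imply $-\ell^{-1}\log p(X)\to c$ in probability. So with probability at least $1/2$, $X$ has sum at least $\mu_1\ell$, and $p\le e^{-(c-\varepsilon/2)\ell}$ at both $X$ and its reversal. Choose separated words greedily from this event, and keep those with the most frequent sum. ∎

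## 4. Covering a small ball on one block

Fix $\mu_1>\mu$ and $c$ with $\Omega R/\pi<c<H(\mu_1)$. Decrease $\gamma<1$ so that $\mu_1/(1+2\gamma)>\mu$. Put
$$\chi=\log|\mathcal A|-c>0,\qquad\varepsilon=\gamma\chi/100,\qquad s=2\lfloor\gamma\ell/4\rfloor,\qquad P=\ell+s+3,$$
where $\ell$ is a large constant. Take $\mathcal C$ from Corollary 7.

Divide $\mathbb Z$ into *frames* of $P$ consecutive sites, used in the following order.

| Sites | Entries of an *admissible word* | In $J$ |
|---|---|---|
| $\ell$ code sites | a word of $\mathcal C$, times the sign of the frame | none |
| $s$ mixing sites | a word of $\mathcal A^s$ with sum zero | all |
| 2 selector sites | $(1,-1)$ or $(-1,1)$ | the first |
| 1 corrector site | $0$ for now | none |

Signs are constant on *runs* of $\lfloor\sqrt\lambda\rfloor$ frames. A *block* $[0,n)$ is a union of runs with $L\lambda^2\le n\le2L\lambda^2$. The constant $L$ is chosen large after $P$. A block has $e^{o(n)}$ sign patterns.

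**Proposition 8.** *For every $a\in(0,1)$ there is $b>0$ such that the following holds for the random clock of Theorem 1, with probability at least $1-e^{-b\lambda^2}$. Each sign pattern has an admissible word $q^0$ such that, whenever $\|u\|_\infty\le e^{-4a\lambda}$, some admissible $q$ makes*
$$e=\sum_{j=0}^{n-1}(q_j-q^0_j)\delta_{t_j}-\sum_{j=0}^{n-1}u_j(\delta_{j+1}-\delta_j)$$
*satisfy $\|\hat e\|_{L^2[-\Omega/\lambda,\Omega/\lambda]}\le Cne^{-R\lambda}$.*

*Proof.* It suffices to treat one sign pattern with failure probability $e^{-bn+o(n)}$.

Let $v_0(t)=e^{R\lambda}(\cos\omega t,\sin\omega t)$, viewed in $L^2([-\Omega/\lambda,\Omega/\lambda],d\omega/2\pi)^2$. This is an $n$-curve. Let $v$ be its polynomial approximation on $[0,n]$ from Lemma 5(a). It has degree $d=O(\lambda)$ and values in a space $\mathbb R^D$ with $D=O(\lambda)$. Both $v$ and $v'$ are $n$-curves. We must achieve $|\int v\,de|=O(n)$.

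Put $G=G_{[0,n)}$ and $V=\operatorname{vol}([0,n))=O(n)$. Define $M$ by $|x|_M^2=|x|^2+|v[x]|^2$, so that $\det M=e^{2V}$. Constants $C$ below may depend on $L$ but not on $b$.

**Step 1: a local second moment bound.** Let $A$ be a union of frames and $U=[0,n)\setminus A$. Let $X$ carry independent uniform signed codewords in the frames of $A$, and zeros elsewhere. Put $\Psi_A(\theta)=\mathbb Ee^{i\langle\theta,v[X]\rangle}$. We claim that for every $\theta_0$,
$$\int|\Psi_A(\theta)|^2e^{-|\theta-\theta_0|_{G_U}^2/(2\varepsilon)}d\theta\le\exp\Big(-V+(cs+5\varepsilon\ell+3c+2)\frac{|A|}P+o(n)\Big). \tag{7}$$

Expanding $|\Psi_A|^2$ shows that the integral is largest at $\theta_0=0$. For $x$ supported on $A$ define
$$|x|_N^2=\min_{\operatorname{supp}y\subset U}|x+y|_M^2=|x|^2+|v[x]|^2_{G_U^{-1}} .$$
Then $\det M=\det G_U\det N$. Two values of $X$ are at squared distance at most $4|A|$. Gaussian integration therefore bounds the integral by $e^{-V+2\varepsilon|A|+o(n)}\Gamma(X,N)$, where
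$$\Gamma(X,N)=(\det N)^{1/2}\sup_y\mathbb E\,e^{-\varepsilon|X-y|_N^2/2}.$$
Up to a constant, $\Gamma$ is the maximum density of $X$ plus Gaussian noise of covariance $(\varepsilon N)^{-1}$. So it is increasing in $N$.

Split $A$ into ordered pieces $I_1,I_2,\dots$ on which $X$ is independent. Block Cholesky factorization, with the pieces integrated from last to first, gives
$$\Gamma(X,N)\le\prod_k\Gamma(X_{I_k},N_k).$$
Here $|x|^2_{N_k}$ is the minimum of $|x+y|^2_M$ over $y$ supported on $U$ and the later pieces.

Choose a *core* of consecutive frames, of total length $n_0\in[L_0\lambda^2,2L_0\lambda^2]$. Outside the core, the pieces are the code segments of $A$ and its other individual sites. Order those left of the core from left to right, then those right of it from right to left. The last piece is $A\cap\text{core}$.

Given $x$ on a left piece of length $k\in\{1,\ell\}$, extend it to the right as $h_\lambda w$ with $\deg w<k$. This extension is allowed. Lemma 3 gives
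$$|h_\lambda w|_M\le(1+o(1))|w|=(1+o(1))|x|_{M_k}.$$
For right pieces, use the reversed construction. A single site thus contributes at most $e^c+o(1)$. By separation, a code segment contributes at most
$$(1+o(1))e^{c\ell}\big(|\mathcal C|^{-1}+e^{-\varepsilon\ell^2/8}\big)\le2e^{\varepsilon\ell}.$$

For the core, let $c_i=\operatorname{vol}([i,n_0))-\operatorname{vol}([i+1,n_0))\ge0$, computed with $v_0$. By (1), $\sum c_i\le C_0\lambda^2$ with $C_0$ independent of $L$. The Gram matrix of $v_0$ is translation invariant. Factoring the determinant site by site therefore shows that a core starting at $j_0$ contributes at most
$$(1+o(1))\exp\sum_{j\in A\cap\text{core}}c_{j-j_0}.$$
There are at least $n/(2P)$ choices of $j_0$. Averaging gives one for which the sum is at most $2PC_0|A|/L$. For large $L$ this is at most $|A|/P$, and (7) follows.

**Step 2: Fourier decay.** Fill the code and mixing sites of all frames independently and uniformly. Let $Y=\sum q_jv(t_j)$, summed over these sites. Let $\Psi$ be its characteristic function given the clock.

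Divide the block into $r$ nearly equal intervals made of frames. For $|\theta|\le n$, call an interval *active* if $\sup|g_\theta'|>e^{3b\lambda}$ on it. Let $\Theta_A$ be the set of such $\theta$ whose active intervals have union $A$.

Put $\kappa=\chi/(2\log|\mathcal A|)$, and choose $r$ large depending on $b$. Apply Lemma 5(b) to $v'$. It shows that in at least a $(1-\kappa)$-fraction of the frames of an active interval, $|g_\theta'|\ge e^{2b\lambda}$ everywhere within $1/4$ of the mixing sites.

At such a site $j$, the first derivative test, on at most $d$ intervals of monotonicity, gives for fixed $w\ne0$
$$|\mathbb Ee^{iwg_\theta(j+\xi_j)}|\le Cd/(\varrho e^{2b\lambda})=o(1).$$
So the expected squared modulus of that frame's mixing factor is at most $o(1)$ plus the probability that two mixing words coincide. There are at least $|\mathcal A|^{s-1}/s$ mixing words. Hence on $\Theta_A$,
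$$\mathbb E_\xi|\Psi|^2\le|\Psi_A|^2\exp\Big(-\big(cs+\chi s/2-O(\log s)\big)\frac{|A|}P\Big).$$

Classify $\theta\in\Theta_A$ by the integer parts of $g_\theta$ at the left endpoints of the $r$ intervals. There are $e^{o(n)}$ classes, each of $G_U$-diameter at most $e^{4b\lambda}$. Thus $e^{Cbn}$ unit $G_U$-balls cover $\Theta_A$.

Apply (7) on each ball. Since $\chi s/2\sim25\varepsilon\ell$, for large $\ell$ we obtain
$$\mathbb E_\xi\int_{\Theta_A}|\Psi|^2\le\exp(-V+Cbn-|A|/P). \tag{8}$$

Call $\theta$ *high* if $|\theta|\le n$ and $\sup_{[0,n]}|g_\theta'|>e^{a\lambda}$. If $|A|\le n/2$, the Remez inequality bounds this supremum on $\Theta_A$ by $\exp(3b\lambda+Cd\sqrt{|A|/n})$. So for $b\le a/6$, high $\theta$ have $|A|\ge\beta_0n$, with $\beta_0>0$ independent of $b$.

Let $p$ be the density of $Y+Z$. Frequencies $|\theta|>n$ contribute at most $e^{-n^2/2}$ to $\|p\|_2^2$. Sum (8) over $A$ and apply Markov's inequality. For small $b$, outside probability $e^{-bn+o(n)}$,
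$$\|p\|_2^2\le e^{-V+Cbn},\qquad\int_{\rm high}|\Psi|^2\le e^{-V-\beta_0n/(2P)}. \tag{9}$$
Fix the times of the mixing sites so that (9) holds.

**Step 3: almost complete covering.** Put
$$\Delta_j=v(j+1)-v(j),\qquad \Sigma=\mathrm{Id}+\sum_{j<n}\Delta_j\Delta_j^T,\qquad B=\{x:|x|_{\Sigma^{-1}}\le e^{-3a\lambda}\}.$$
The set $B$ contains $\sum u_j\Delta_j+x$ whenever $\|u\|_\infty$ and $|x|$ are at most $e^{-4a\lambda}$.

Let $\mathcal N$ be convolution with the Gaussian of covariance $e^{-4a\lambda}\Sigma$. Define
$$p_1=p-(1-\mathcal N)^kp,\qquad k=\lfloor a\lambda/2\rfloor .$$
If $|\theta|\le n$ is not high, the multiplier of $1-\mathcal N$ at $\theta$ is at most $e^{-a\lambda}$. By (9) there is $\beta>0$ such that, for all sufficiently small $b$,
$$\|p-p_1\|_2^2\le e^{-V-8\beta n}. \tag{10}$$

The function $p_1$ is a combination of the densities $\mathcal N^ip$, $i\ge1$, with coefficients of total modulus below $2^k$. A shift in $B$ has length at most $e^{-a\lambda}$ in the standardized coordinates of each of these Gaussians. So $\operatorname{osc}(y)=\sup_{x\in B}|p_1(y+x)-p_1(y)|$ satisfies
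$$\|\operatorname{osc}\|_1\le C2^k\sqrt D\,e^{-a\lambda}=o(1). \tag{11}$$

By Lemma 5(b), $\rho=\sup_{[0,n]}|v|_{G^{-1}}\le e^{o(\lambda)}$. The ellipsoid $\mathcal R=\{|y|_{G^{-1}}\le n(1+\rho)\}$ therefore has volume $e^{V+o(n)}$. Its $p$-mass is $1-o(1)$. With $\tau=1/(10|\mathcal R|)$, define
$$\mathrm{Good}=\{y\in\mathcal R:p_1\ge\tau\text{ on }y+B\},$$
$$\mathrm{Bad}=\{y:p_1(y)\ge\tau,\ \operatorname{dist}(y,\operatorname{supp}Y)>n\}.$$

Good contains every $y\in\mathcal R$ where $p\ge4\tau$, $|p-p_1|\le p/4$ and $\operatorname{osc}\le p/4$. By (10) and (11), these points have $p$-mass at least $1/2$. On Bad, $p\le e^{-n^2/2}\le\tau/2$. Using (9) with Cauchy–Schwarz, and (10) with Chebyshev's inequality,
$$|\mathrm{Good}|\ge e^{V-Cbn},\qquad|\mathrm{Bad}|\le e^{V-7\beta n}. \tag{12}$$

**Step 4: removing the holes.** Let $K$ be a constant to be chosen. Take independent uniform selector words $w^0,\dots,w^K$, and independent $z_i$ uniform in $[-\varrho,\varrho]^D$. Put
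$$s_i=\sum_jw^i_jv(t_j)+z_i\ \in\mathcal R .$$
For $i\ge1$, let $J_i$ be the set of selector sites in $J$ where $w^i=-1$ and all the other words equal $+1$.

Divide the block into $r'$ equal intervals, with $r'$ a large constant. Except with probability $e^{-c_1n}$, where $c_1=c_1(K,r',P)>0$, each $J_i$ has at least $2^{-K-2}n/(Pr')$ points in each interval. Condition on such words, on $z_0$, and on the times outside $\bigcup J_i$. Then the differences
$$s_i-s_0=\text{constant}+z_i-2\sum_{j\in J_i}v(j+\xi_j)$$
are independent. We claim that each has density at most $e^{-V+2\beta n}$.

The Jacobian of this polynomial map of $(z_i,\xi_{J_i})$ has Gram matrix $G'=\mathrm{Id}+4\sum_{J_i}v'(t_j)v'(t_j)^T$. Apply Lemma 5(b) to $v'$ and integrate. For any $\varepsilon'>0$ and large $r'$, uniformly in $\xi$,
$$G\preceq e^{3\varepsilon'\sqrt n}\big(G'+v(0)v(0)^T\big).$$
The rank-one term changes the determinant by a factor $e^{O(\lambda)}$. So we can fix $r'$ such that $\det G'\ge e^{2V-2\beta n}$.

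By Cauchy–Binet, at every point one of at most $\binom{n+D}D=e^{o(n)}$ maximal minors has modulus at least $e^{V-\beta n-o(n)}$. For each minor, fix the other variables. Bézout's theorem allows at most $d^D=e^{o(n)}$ nondegenerate preimages of a point. The area formula now bounds the density by $(2\varrho)^{-D}e^{-V+\beta n+o(n)}$. This proves the claim for small $b$.

With (12), the claim gives
$$\mathbb E\Big|\bigcap_{i=0}^K(\mathrm{Bad}+s_i)\Big|\le e^{V-5\beta Kn}.$$
A Euclidean ball of radius $e^{-4a\lambda}$ has volume at least $e^{-Cn}$. Choose $K$ so large that the intersection contains such a ball with probability at most $e^{-n}$. The choices of $K$, and then $r'$, do not depend on $b$.

By Markov's inequality there is thus $c_2>0$, independent of $b$, with the following property. For all selector times outside a set of probability $e^{-c_2n}$, the intersection contains such a ball with conditional probability at most $e^{-c_2n}$. Fix such times.

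The $s_i$ are now i.i.d. The function $y\mapsto\Pr(y\in\mathrm{Good}+s_0)$ has integral $|\mathrm{Good}|$ and is supported in $2\mathcal R$. Hölder's inequality gives
$$\mathbb E\Big|\bigcap_i(\mathrm{Good}+s_i)\Big|\ge|\mathrm{Good}|^{K+1}/|2\mathcal R|^K .$$
This intersection is therefore nonempty with probability at least $e^{-CKbn}$, which exceeds $e^{-c_2n}$ for small $b$.

We can thus fix $s_0,\dots,s_K$ and $y^*\in\bigcap(\mathrm{Good}+s_i)$ such that $\bigcap(\mathrm{Bad}+s_i)$ contains no ball of radius $e^{-4a\lambda}$.

Given $u$, some $y$ within $e^{-4a\lambda}$ of $y^*+\sum u_j\Delta_j$ has $y-s_i\notin\mathrm{Bad}$ for some $i$. But $y-s_i\in\mathrm{Good}+B$, so $p_1(y-s_i)\ge\tau$. Hence $y-s_i$ is within $n$ of $\operatorname{supp}Y$. This yields an admissible $q$ with
$$\Big|\sum q_jv(t_j)-y^*-\sum u_j\Delta_j\Big|\le2n.$$
Let $q^0$ be the word obtained for $u=0$, and subtract. ∎

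## 5. Proof of Theorem 1

**(a)** We use Güntürk's theorem [G], also stated in [DGK, §2.3]. There are $\mu_0,C>0$ such that, for every $k\geq1$ and every sequence with $\|y\|_\infty\le\mu_0$, one can write $y-q=\Delta^kw$ with $q_j=\pm1$ and $\|w\|_\infty\le(Ck)^k$. Here $\Delta$ is the difference operator. This and the other one-sided recursions below extend to $\mathbb Z$ by compactness.

Let $f\in\mathcal B_\mu$ and $F=f(t/\lambda)\,dt$. Write $\nu\equiv\nu'$ if $\varphi_\lambda*\nu=\varphi_\lambda*\nu'$. Take a real Schwartz $\psi$ with $\hat\psi=1$ on $[-\Omega,\Omega]$ and spectrum in $[-2\Omega,2\Omega]$. Put $\psi_\lambda=\lambda^{-1}\psi(\cdot/\lambda)$.

Every admissible frame has mean $\pm\mu_*$, for a fixed $\mu_*>\mu$. Choose the signs of the runs greedily to track the integral of $F$. In each block use the word $q^0$ of Proposition 8, and let $\nu^0=\sum q_j^0\delta_{t_j}$. Then $F-\nu^0$ has a primitive of size $O(\sqrt\lambda)$. Hence
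$$g=\psi_\lambda*(F-\nu^0)=O(\lambda^{-1/2}).$$

The corrector sites $x_i$ form a progression of difference $P$. By the sampling theorem, $F-\nu^0\equiv\sum_iPg(x_i)\delta_{x_i}$. Apply Güntürk's theorem to $y_i=Pg(x_i)$, and place the resulting signs at the corrector sites. Call their measure $\nu^1$. With $T$ denoting translation by $1$,
$$F-\nu^0-\nu^1\equiv(1-T^P)^k\sum_iw_i\delta_{x_i}=(T-1)\nu^2,$$
where
$$\nu^2=-(1+T+\dots+T^{P-1})(1-T^P)^{k-1}\sum_iw_i\delta_{x_i}.$$

Again by sampling, $\nu^2\equiv\sum u_j\delta_j$ with $u_j=(\psi_\lambda*\nu^2)(j)$. Bernstein's inequality gives
$$\|u\|_\infty\le CP(Ck)^k(2\Omega P/\lambda)^{k-1}.$$
Take $k$ to be a small constant multiple of $\lambda/P$. Then $\|u\|_\infty\le e^{-4a\lambda}$, with $a>0$ independent of $f$ and the clock. Use this $a$ in Proposition 8.

In each block, replace $q^0$ by the word $q$ that the proposition supplies for the restriction of $u$. Every site now carries a symbol of $\mathcal A$. The resulting pulse train $\nu$ satisfies $\nu-F\equiv\sum_{\rm blocks}e$. Lemma 4 bounds the error by $e^{-R\lambda+o(\lambda)}$. Starting from a slightly larger $R$ proves (a).

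**(b)** Fix $0<\eta<\mu/3$, and suppose $E(\lambda,\xi)<\epsilon<\eta/2$. We use the entropy formula of Kolmogorov and Tikhomirov; see [KW, §4.2]. The class $\mu-\eta+\mathcal B_\eta\subset\mathcal B_\mu$ contains $\exp((1-o(1))T\log(1/\epsilon))$ functions that are $4\epsilon$-separated on $[0,T]$, as $T\to\infty$ and then $\epsilon\to0$.

Choose $T_0$, independent of $T$, so that pulses outside $[-T_0,T+T_0]$ contribute at most $\epsilon/2$ on $[0,T]$. The separated functions then have distinct words on this longer interval.

Integrating the reconstruction over $[0,T]$ shows that each word has mean at least $\mu-3\eta$ for large $T$. There are at most $\exp(\lambda TH(\mu-3\eta)+o(T))$ such words. Hence $(1-o(1))\log(1/\epsilon)\le\lambda H(\mu-3\eta)$. Let $\eta\to0$. ∎

## 6. Proof of Theorem 2

Put $y=\pi/\sqrt\sigma$ and $c=\pi^2/(8\sigma)$. On Güntürk's nodes $1+\sigma j^2$, define
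$$k(z)=1-\frac{\sinh y}{y}\sum_{j\in\mathbb Z}\frac{(-1)^jz^{1+\sigma j^2}}{1+\sigma j^2}.$$
The partial fraction expansions of $1/\sinh$ and $\coth$ give $k(1)=0$ and $\|k-1\|_{\ell^1}=\cosh y<2-\mu$.

The derivative $k'$ is a multiple of $\sum(-1)^jz^{\sigma j^2}$. Jacobi's formula
$$\sum_j(-1)^je^{-sj^2}=\sqrt{\pi/s}\,\sum_je^{-\pi^2(j+1/2)^2/s}$$
therefore gives $|k(x)|\le\exp(-(2c-o(1))/(1-x))$ as $x\uparrow1$. By Phragmén–Lindelöf in the variable $(1+z)/(1-z)$, the function $k/S$ is bounded in the disc.

Let $A^+$ be the algebra of power series with summable coefficients. We use the theorem of Kahane and Bennett–Gilbert [BG]: a closed ideal of $A^+$ with common zero set $\{1\}$ and greatest common inner factor $S$ equals
$$\{g\in A^+:g(1)=0,\ g/S\in H^\infty\}.$$
Apply this to the closed ideal generated by $(1-z)^2S$. We obtain real polynomials $p$ with $p(z)(1-z)^2S(z)$ arbitrarily close to $k$ in $\ell^1$.

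Fix a sufficiently good $p$. Let $k_\lambda$ be $p(z)(1-z)^2h_\lambda(z)$, normalized to have constant term $1$. By Lemma 3, for large $\lambda$ it has degree $O(\lambda^2)$, satisfies $\|k_\lambda-1\|_{\ell^1}\le2-\mu$, and is $o(e^{-R\lambda})$ on the arc $|\omega|\le\Omega/\lambda$.

Run the greedy rule
$$x_j=f(j/\lambda)+((1-k_\lambda)*u)_j,\qquad q_j=\operatorname{sign}x_j,\qquad u_j=x_j-q_j ,$$
with $\operatorname{sign}0=1$. By induction $|x_j|\le2$ and $|u_j|\le1$. The error sequence is $f(j/\lambda)-q_j=(k_\lambda*u)_j$. The sampling theorem and Lemma 4, with $n=1$, bound the reconstruction error by $e^{-R\lambda+o(\lambda)}$. Starting from a slightly larger $R$ completes the proof. ∎

## References

- [B] P. Boufounos, *Universal rate-efficient scalar quantization*, arXiv:1009.3145.
- [BG] C. Bennett, J. Gilbert, *Homogeneous algebras on the circle I*, Ann. Inst. Fourier 22 (1972). See also J. Esterle, E. Strouse, F. Zouakia, arXiv:math/9407215.
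- [CGKSY] E. Chou, C. S. Güntürk, F. Krahmer, R. Saab, Ö. Yılmaz, *Noise-shaping quantization methods for frame-based and compressive sampling systems*, arXiv:1502.05807.
- [CR] D. Coppersmith, T. Rivlin, *The growth of polynomials bounded at equally spaced points*, SIAM J. Math. Anal. 23 (1992).
- [DD] I. Daubechies, R. DeVore, *Approximating a bandlimited function using very coarsely quantized data*, Ann. of Math. 158 (2003).
- [DGK] P. Deift, C. S. Güntürk, F. Krahmer, *An optimal family of exponentially accurate one-bit Sigma-Delta quantization schemes*, arXiv:1001.5079.
- [DS] I. Daubechies, R. Saab, *A deterministic analysis of decimation for Sigma-Delta quantization of bandlimited functions*, arXiv:1506.00179.
- [G] C. S. Güntürk, *One-bit sigma-delta quantization with exponential accuracy*, Comm. Pure Appl. Math. 56 (2003).
- [H] M. Hochman, *On self-similar sets with overlaps and inverse theorems for entropy*, Ann. of Math. 180 (2014).
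- [JKL] R. Joy, F. Krahmer, A. Lupoli, *On trajectory-based stability analysis for 1-bit Sigma-Delta quantization and its application to the second-order case*, arXiv:2605.17127.
- [KV] V. Kaimanovich, A. Vershik, *Random walks on discrete groups: boundary and entropy*, Ann. Probab. 11 (1983).
- [KW] F. Krahmer, R. Ward, *Lower bounds for the error decay incurred by coarse quantization schemes*, arXiv:1004.3517.
- [MY] C. G. Moreira, J.-C. Yoccoz, *Stable intersections of regular Cantor sets with large Hausdorff dimensions*, Ann. of Math. 154 (2001).
- [S] P. Shmerkin, *On the exceptional set for absolute continuity of Bernoulli convolutions*, Geom. Funct. Anal. 24 (2014).
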